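# A short proof of the classification of modular representations of GL(n) distinguished by GL(n−1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean local field with residue field of order $q$, and let $R$ be an algebraically closed field in which $q\neq 0,1$. Sécherre and Venketasubramanian determined the irreducible smooth $R$-representations of $\mathrm{GL}_n(F)$ that carry a nonzero $\mathrm{GL}_{n-1}(F)$-invariant linear form. We reprove their theorem by comparing the second derivative of a representation with that of its contragredient. The proof uses neither induction on $n$ nor multisegments. It also shows that the invariant form is unique up to a scalar.

*Mathematics Subject Classification:* 22E50.

*Keywords:* distinction, $\ell$-modular representations, Bernstein–Zelevinsky derivatives.

## 1. Introduction

**1.1.** Let $F$ be a non-Archimedean local field whose residue field has order $q$ and characteristic $p$. Let $R$ be an algebraically closed field of characteristic different from $p$, possibly $0$. Put $G_n=\mathrm{GL}_n(F)$, and for $n\geq2$ let $H_n$ be the subgroup of matrices $\mathrm{diag}(g,1)$ with $g\in G_{n-1}$. For a smooth $R$-representation $\pi$ of $G_n$, set
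$$d(\pi)=\dim \mathrm{Hom}_{H_n}(\pi,R).$$
We call $\pi$ *distinguished* if $d(\pi)\neq0$.

**1.2.** Over the complex numbers, the distinguished irreducible representations are known from work of Waldspurger [W] for $n=2$, Prasad [P] for $n=3$, Flicker [F] in the unitary case, and Venketasubramanian [V] in general. Sécherre and Venketasubramanian [SV] extended the classification to every $R$ in which $q\neq1$.

Their proof is an induction on $n$. An analysis of $H_n$-orbits on Grassmannians produces a list of induced representations. The quotients of these are then examined one by one, using the classification by multisegments [MS] and a new irreducibility criterion. The recent work of Chen–Huang [CH] and Sharma [Sh] on complex representations of inner forms also combines orbits with multisegments.

**1.3.** Let $e$ be the order of $q$ in $R^\times$, and fix a square root of $q$ in $R$. Let $\nu$ be the normalized absolute value of $F$, viewed in $R$, and put $\nu_n=\nu\circ\det$ on $G_n$. We denote the trivial character of $G_n$ by $1_n$, normalized parabolic induction by $\times$, and the contragredient of $\pi$ by $\pi^*$.

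If $e>1$, the representation $\nu_{n-1}^{1/2}\times\nu^{(n+1)/2}$ has exactly one irreducible quotient, called $\Lambda_n$. This is reproved in Section 4. Our purpose is to give a short proof of the following result.

**Theorem 1.1** ([SV, Theorem 1.1]). *Assume $e>1$ and $n\geq2$. Up to isomorphism, the distinguished irreducible representations of $G_n$ are exactly:*

1. *the character $1_n$;*
2. *those $\nu_{n-1}^{1/2}\times\chi$ and $\nu_{n-1}^{-1/2}\times\chi$ that are irreducible, where $\chi$ is a character of $G_1$;*
3. *those $1_{n-2}\times\tau$ that are irreducible, where $\tau$ is an infinite-dimensional irreducible representation of $G_2$;*
4. *$\Lambda_n$ and $\Lambda_n^*$.*

The same argument gives multiplicity one. This is due to [AGS] over the complex numbers, and it is stated as an expectation for $e>1$ in the closing remark of [SV].

**Theorem 1.2.** *Assume $e>1$ and $n\geq 2$. Then $d(\pi)\leq1$ for every irreducible representation $\pi$ of $G_n$.*

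**1.4.** Here is the argument for $n\geq3$. An invariant form on $\pi$ comes from its first or its second derivative, and the same holds for $\pi^*$. If the first derivative contributes for $\pi$ or for $\pi^*$, then that representation embeds in some $\nu_{n-1}^{-1/2}\times\chi$. This gives (1), (2) and (4).

Otherwise the second derivatives of $\pi$ and $\pi^*$ both have a trivial quotient. The condition on $\pi^*$ makes $\pi$ a quotient of some $I=1_{n-2}\times\tau$. The condition on $\pi$ then gives an invariant form on $I^{(2)}$ that kills the kernel of $I\to\pi$. But the only invariant form on $I^{(2)}$ is evaluation at the identity followed by the Whittaker form of $\tau$, and this kills no nonzero subrepresentation of $I$. Hence $\pi\simeq I$.

So we never need to know when $1_{n-2}\times\tau$ is reducible, or what its composition factors are. Cuspidal representations, the value $e=2$ and the class of $n$ modulo $e$ need no separate treatment.

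**1.5.** Several ingredients are known, and we include their proofs.

- The reduction to two derivatives (Lemma 5.1) is due to Flicker [F] and Prasad [P]. In [SV] it serves to eliminate individual candidates.
- Proposition 5.2 is a version of [V, Lemma 6.2]; see also [SV, §8.6].
- Proposition 5.4 is the closed orbit construction of [V, §5].
- The results of Sections 3 and 4 can be found in [SV], with other proofs.

The idea of playing the derivatives of $\pi$ against those of $\pi^*$ is that of the left and right derivatives of Chan–Savin [CS] and Chan [C]. Deducing irreducibility from a uniqueness property of a Jacquet module is also a familiar device; see [MS, Lemme 2.5]. Our contribution is Proposition 6.2 and its consequence, Proposition 7.1. They replace the induction and the case analysis of [SV].

**1.6.** Section 2 states the general facts that we quote, none of which concerns distinction. Section 3 treats $G_2$, and Section 4 treats $\nu_{n-1}^{-1/2}\times\chi$. Section 5 relates distinction to derivatives and shows that the listed representations are distinguished. Section 6 contains the key uniqueness statement, and Section 7 concludes.

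## 2. Notation and preliminaries

*From now on we assume $e>1$.* Thus $\nu\neq1$, the element $q-1$ is invertible in $R$, and the characteristic of $R$ is not $2$. All representations are smooth, with coefficients in $R$.

### 2.1. Groups and derivatives

Let $\widehat G_n$ be the set of classes of irreducible representations of $G_n$. The group $G_0$ is trivial, and we write $1$ for $1_1$. We identify $H_n$ with $G_{n-1}$. The symbol $\mathrm{ind}$ denotes unnormalized compact induction.

Let $P_{(u,v)}$ be the upper triangular parabolic subgroup with Levi factor $G_u\times G_v$, and let $r_{(u,v)}$ be its normalized Jacquet functor. Let $U_k$ be the group of upper triangular unipotent matrices of $G_k$. Fix a nontrivial character $\psi:F\to R^\times$ and put $\psi_k(x)=\psi(x_{1,2}+\dots+x_{k-1,k})$ for $x\in U_k$. For $0\leq k\leq n$, set
$$S_{n,k}=\left\{\begin{pmatrix}g&*\\0&x\end{pmatrix}: g\in G_{n-k},\ x\in U_k\right\},$$
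and let $N_{n,k}$ be the subgroup where $g=1$. The mirabolic subgroup is $P_n=S_{n,1}$. We normalize modulus characters so that
$$\delta_{P_{(u,v)}}=\nu_u^{v}\otimes\nu_v^{-u},\qquad \delta_{S_{n,k}}=\nu_{n-k}^{k}.$$

Let $\pi$ be a representation of $G_n$, or just of $S_{n,k}$. Its *derivative* $\pi^{(k)}$ is the representation of $G_{n-k}$ on the $(N_{n,k},\psi_k)$-coinvariants of $\pi$, twisted by $\nu_{n-k}^{-k/2}$. This is an exact functor. For a representation of $G_n$, it is the space of $(U_k,\psi_k)$-coinvariants of $r_{(n-k,k)}(\pi)$.

### 2.2. Standard results

We use the following facts without proof. They are classical over the complex numbers [BZ1, BZ2, GK], and the references below cover the field $R$.

**P1** ([Vig, II.2, II.5.13]). Irreducible representations are admissible and satisfy Schur's lemma. Parabolic induction and its left adjoint, the Jacquet functor, are exact and preserve finite length. Moreover $(\rho\times\sigma)^*\simeq\rho^*\times\sigma^*$.

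**P2** (Duality for compact induction, [Vig, I.5.11]). If $\sigma$ is a representation of a closed subgroup $S$ of $G_m$, then
$$\mathrm{Hom}_{G_m}(\mathrm{ind}_S^{G_m}\sigma,1_m)\simeq\mathrm{Hom}_S(\sigma,\delta_S).$$

**P3** (Bernstein–Zelevinsky filtration, [Vig, III.1.3]). A representation $\pi$ of $G_n$ has a $P_n$-stable filtration whose successive quotients, from bottom to top, are
$$\mathrm{ind}_{S_{n,k}}^{P_n}\big(\pi^{(k)}\nu_{n-k}^{k/2}\otimes\psi_k\big),\qquad k=n,\dots,1.$$

**P4** (Leibniz rule, [Vig, II.2.19, III.1.10]). Let $\rho$ and $\sigma$ be finite length representations of $G_u$ and $G_v$, let $n=u+v$, and let $1\leq k\leq n$. For $j\geq0$, let $X_j\subseteq\rho\times\sigma$ consist of the functions that vanish on all matrices whose lower left $v\times(n-k)$ block has rank $<j$. The $X_j$ form a decreasing $P_{(n-k,k)}$-stable filtration, and
$$(X_j/X_{j+1})^{(k)}\simeq\rho^{(k-v+j)}\times\sigma^{(v-j)}.$$
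Derivatives whose order is out of range are zero. This is the geometric lemma for $r_{(n-k,k)}$, followed by passage to $(U_k,\psi_k)$-coinvariants.

**P5** (Gelfand–Kazhdan, [Vig, III.1], [MS, Remarque 2.7]). Let $\pi\in\widehat G_n$. Then $\dim\pi^{(n)}\leq1$. Since the characteristic of $R$ is not $2$, the contragredient $\pi^*$ is isomorphic to $g\mapsto\pi({}^tg^{-1})$.

The map $g\mapsto{}^tg^{-1}$ preserves $H_n$, so **P5** gives
$$d(\pi)=d(\pi^*),\qquad\pi\in\widehat G_n.\tag{2.1}$$

### 2.3. Two elementary lemmas

**Lemma 2.1.** *Let $n\geq2$.*

1. *The group $\mathrm{SL}_n(F)$ acts trivially on every finite-dimensional representation of $G_n$.*
2. *A representation $\pi\in\widehat G_n$ is a character if and only if $\pi^{(k)}=0$ for all $k\geq2$.*

*Proof.* A normal subgroup of $G_n$ that contains a transvection contains $\mathrm{SL}_n(F)$. The kernel of a finite-dimensional representation is open and normal, which gives (1).

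If $\pi^{(k)}=0$ for all $k\geq2$, then $N_{n,1}$ acts trivially by **P3**. Hence so does $\mathrm{SL}_n(F)$, and $\pi$ is a character. The converse holds because $\psi_k\neq1$ for $k\geq2$. ∎

Note also that the first derivative of the character $\mu\circ\det$ of $G_n$ is the character $(\mu\nu^{-1/2})\circ\det$ of $G_{n-1}$.

Let $\mathcal O^\times$ be the unit group of the ring of integers of $F$. For a representation $E$ of $G_1$, write $E^0$ for its space of $\mathcal O^\times$-fixed vectors. It is a module over $A=R[T,T^{-1}]$, where $T$ acts as a uniformizer.

**Lemma 2.2.** *The functor $E\mapsto E^0$ is exact, and $\mathrm{Hom}_{G_1}(E,1)$ is the dual of $E^0/(T-1)E^0$. If $E$ is finite-dimensional, then $\dim\mathrm{Hom}_{G_1}(E,1)=\dim E^{G_1}$.*

*Proof.* Since $p$ and $q-1$ are invertible in $R$, we can average over $\mathcal O^\times$. This gives the first sentence. If $E$ is finite-dimensional, the kernel and cokernel of $T-1$ on $E^0$ have the same dimension. ∎

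## 3. The pair $(G_2,H_2)$

Let $\tau\in\widehat G_2$. The space $\tau^{(1)}$ is finite-dimensional by **P1**. By Lemma 2.1 and **P5**, either $\tau$ is a character and $\tau^{(2)}=0$, or $\tau$ is infinite-dimensional and $\dim\tau^{(2)}=1$.

**Proposition 3.1.** *If $\tau\in\widehat G_2$ is infinite-dimensional, then $d(\tau)=1$.*

*Proof.* By **P3**, the restriction of $\tau$ to $H_2=G_1$ contains the regular representation $C_c^\infty(G_1,R)$ with finite codimension. So the $A$-module $\tau^0$ contains a copy of $A$ with finite codimension. As $A$ is a principal ideal domain, $\tau^0\simeq A\oplus M$ with $M$ finite-dimensional.

If $M\neq0$, then $\tau$ contains an $H_2$-eigenvector $v$. The stabilizer of $v$ is open and normalized by $H_2$. It therefore contains the upper and lower unipotent subgroups, hence $\mathrm{SL}_2(F)$. The line $Rv$ is then $G_2$-stable, which is absurd. Thus $\tau^0\simeq A$, and Lemma 2.2 gives $d(\tau)=1$. ∎

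## 4. Computing the irreducible subrepresentations of $\nu_{n-1}^{-1/2}\times\chi$

For $n\geq2$ and $\chi\in\widehat G_1$, put
$$J_n(\chi)=\nu_{n-1}^{-1/2}\times\chi .$$
This is the unnormalized induction of the following character of $P_{(n-1,1)}$:
$$\begin{pmatrix}g&*\\0&t\end{pmatrix}\mapsto(\chi\nu^{-(n-1)/2})(t).\tag{4.1}$$
By **P4**, we have
$$J_n(\chi)^{(2)}\simeq\nu_{n-2}^{-1},\qquad J_n(\chi)^{(k)}=0\quad\text{for }k\geq3.\tag{4.2}$$

**Lemma 4.1.** *Let $\xi$ be a character of $G_n$.*

1. *It embeds in $J_n(\chi)$ if and only if $\xi=1_n$ and $\chi=\nu^{(n-1)/2}$. Its image is then the line of constant functions.*
2. *It is a quotient of $J_n(\chi)$ if and only if $\xi=\nu_n^{-1}$ and $\chi=\nu^{-(n+1)/2}$.*

*In particular, $1_n$ is never a quotient of $J_n(\chi)$.*

*Proof.* By Frobenius reciprocity, $\xi$ embeds if and only if (4.1) is the restriction of $\xi$. By **P2**, it is a quotient if and only if (4.1) equals $\xi\delta_{P_{(n-1,1)}}$. In each case, the block $g$ determines $\xi$, and the entry $t$ then determines $\chi$. The last assertion holds because $\nu\neq1$. ∎

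**Proposition 4.2.** *The representation $J_n(\chi)$ has a unique irreducible subrepresentation $\Sigma_n(\chi)$. Consequently $\Lambda_n$ is well defined, and*
$$\Sigma_n(\chi)\simeq\begin{cases}1_n&\text{if }\chi=\nu^{(n-1)/2},\\ \Lambda_n^*&\text{if }\chi=\nu^{-(n+1)/2},\\ J_n(\chi)&\text{otherwise.}\end{cases}$$

The first two cases coincide when $e$ divides $n$.

*Proof.* By (4.2) and Lemma 2.1, exactly one composition factor $\sigma$ of $J=J_n(\chi)$, counted with multiplicity, is not a character.

Suppose $\chi\neq\nu^{(n-1)/2}$. No character embeds in $J$, so $\sigma$ is its unique irreducible subrepresentation. If $J\neq\sigma$, then $J$ has a character as a quotient, which forces $\chi=\nu^{-(n+1)/2}$.

Suppose $\chi=\nu^{(n-1)/2}$. By Lemma 4.1(1), it is enough to show that $\sigma$ does not embed in $J$. If it did, $J/\sigma$ would be finite-dimensional and would contain $1_n$. By Lemma 2.1, the group $G_n$ would act on $J/\sigma$ by commuting operators, so each of its composition factors would be a quotient. Then $1_n$ would be a quotient of $J$, contrary to Lemma 4.1.

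Finally, $\nu_{n-1}^{1/2}\times\nu^{(n+1)/2}$ is the contragredient of $J_n(\nu^{-(n+1)/2})$. It thus has the unique irreducible quotient $\Sigma_n(\nu^{-(n+1)/2})^*$. ∎

Since $J_n(\chi)^*\simeq\nu_{n-1}^{1/2}\times\chi^{-1}$, we obtain the following.

**Corollary 4.3.** *The representations in (1), (2) and (4) of Theorem 1.1 are exactly the $\Sigma_n(\chi)$ and the $\Sigma_n(\chi)^*$, for $\chi\in\widehat G_1$.*

## 5. Distinguished representations

### 5.1. Reduction to two derivatives

For a representation $\pi$ of $G_n$ with $n\geq2$, set
$$d_1(\pi)=\dim\mathrm{Hom}_{G_{n-1}}(\pi^{(1)},\nu_{n-1}^{-1/2}),\qquad d_2(\pi)=\dim\mathrm{Hom}_{G_{n-2}}(\pi^{(2)},1_{n-2}).$$
By the definition of derivatives, we also have
$$d_1(\pi)=\dim\mathrm{Hom}_{P_n}(\pi,R),\qquad d_2(\pi)=\dim\mathrm{Hom}_{S_{n,2}}(\pi,\nu_{n-2}\otimes\psi_2).\tag{5.1}$$

**Lemma 5.1.** *We have $d_1(\pi)\leq d(\pi)\leq d_1(\pi)+d_2(\pi)$.*

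*Proof.* The first inequality holds because $H_n\subseteq P_n$.

For $k\geq1$, we have $P_n=S_{n,k}H_n$ and $S_{n,k}\cap H_n=S_{n-1,k-1}$. So the piece of index $k$ in **P3** restricts to $H_n$ as
$$\mathrm{ind}_{S_{n-1,k-1}}^{G_{n-1}}\big(\pi^{(k)}\nu_{n-k}^{k/2}\otimes\psi_{k-1}\big).$$
By **P2**, its space of invariant forms is
$$\mathrm{Hom}_{S_{n-1,k-1}}\big(\pi^{(k)}\nu_{n-k}^{k/2}\otimes\psi_{k-1},\ \nu_{n-k}^{k-1}\big).$$
This is zero for $k\geq3$, because $\psi_{k-1}\neq1$. For $k=1,2$, its dimension is $d_k(\pi)$. ∎

### 5.2. The two embeddings

**Proposition 5.2.** *Let $\pi\in\widehat G_n$ with $n\geq2$. Then $d_1(\pi)\leq1$, with equality if and only if $\pi\simeq\Sigma_n(\chi)$ for some $\chi\in\widehat G_1$.*

*Proof.* The central character of $J_n(\chi)$ is $\chi\nu^{-(n-1)/2}$. So there is exactly one $\chi$ for which $\pi$ and $J_n(\chi)$ have the same central character. The group $P_{(n-1,1)}$ is the product of $P_n$ and the centre, and (4.1) is trivial on $P_n$. For this $\chi$, Frobenius reciprocity therefore gives
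$$\mathrm{Hom}_{P_n}(\pi,R)\simeq\mathrm{Hom}_{G_n}(\pi,J_n(\chi)).$$
Now apply Proposition 4.2 and Schur's lemma. ∎

**Lemma 5.3.** *Let $\pi\in\widehat G_n$ with $n\geq3$. If $d_2(\pi)\neq0$, then $\pi$ embeds in $1_{n-2}\times\tau$ for some $\tau\in\widehat G_2$.*

*Proof.* As a representation of $G_{n-2}$, the derivative $\pi^{(2)}$ is a quotient of $r_{(n-2,2)}(\pi)$. So the $G_{n-2}$-coinvariants of $r_{(n-2,2)}(\pi)$ form a nonzero representation of $G_2$. It has finite length, hence an irreducible quotient $\tau$. Then $r_{(n-2,2)}(\pi)$ maps onto $1_{n-2}\otimes\tau$, and adjunction gives the embedding. ∎

### 5.3. Distinction of $1_{n-2}\times\tau$

**Proposition 5.4.** *If $n\geq3$ and $\tau\in\widehat G_2$ is infinite-dimensional, then $1_{n-2}\times\tau$ is distinguished.*

*Proof.* The group $Q=P_{(n-2,2)}\cap H_n$ is the parabolic subgroup $P_{(n-2,1)}$ of $G_{n-1}$. As $Q\backslash H_n$ is compact, $P_{(n-2,2)}H_n$ is closed in $G_n$. Restriction of functions to $H_n$ thus maps $1_{n-2}\times\tau$ onto $\mathrm{ind}_Q^{H_n}\sigma$, where
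$$\sigma\begin{pmatrix}g&*\\0&t\end{pmatrix}=\nu_{n-2}(g)\,\nu^{-(n-2)/2}(t)\,\tau(\mathrm{diag}(t,1)).$$
We have $\delta_Q=\nu_{n-2}\otimes\nu^{-(n-2)}$. By **P2**, the space of invariant forms on $\mathrm{ind}_Q^{H_n}\sigma$ is therefore
$$\mathrm{Hom}_Q(\sigma,\delta_Q)=\mathrm{Hom}_{H_2}(\tau\nu_2^{(n-2)/2},R).$$
This is nonzero by Proposition 3.1. ∎

## 6. Computing $d_2(1_{n-2}\times\tau)$

### 6.1. A lemma on $G_3$

The following lemma is needed only for $n=3$.

**Lemma 6.1.** *For $\chi\in\widehat G_1$, the space of $G_1$-fixed vectors in $(1\times1\times\chi)^{(2)}$ has dimension at most $1$.*

*Proof.* For any $\mu\in\widehat G_1$, the representation $(1\times\mu)^{(1)}$ is two-dimensional by **P4**, with composition factors $1$ and $\mu$. We first check that its fixed vectors form a line. This is clear if $\mu\neq1$.

For $\mu=1$, note that $(1\times1)\nu_2^{-1/2}=J_2(\nu^{-1/2})$. This is irreducible by Proposition 4.2, since $\nu\neq1$. By Proposition 5.2 it has $d_1=1$, that is, $\dim\mathrm{Hom}_{G_1}((1\times1)^{(1)},1)=1$. Lemma 2.2 gives the claim.

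Now view $Y=1\times1\times\chi$ as a space of functions on $G_3$. Let $Y'$ be the subspace of functions vanishing on $\{g_{31}=0\}$, and let $Y''$ be that of functions vanishing on $\{g_{21}=g_{31}=0\}$. Write $E'\subseteq E''\subseteq E$ for the second derivatives of $Y'\subseteq Y''\subseteq Y$. Applying **P4** to $(1\times1)\times\chi$ gives
$$E/E'\simeq(1\times1)^{(1)}.$$
Applying it to $1\times(1\times\chi)$ gives
$$E''\simeq(1\times\chi)^{(1)},\qquad\dim E/E''=1.$$

So $E''/E'$ is a stable line in $E/E'$. The composition factors of $E/E'$ are trivial, so $E''/E'$ is its line of fixed vectors. Every fixed vector of $E$ therefore lies in $E''$, where the fixed vectors form a line. ∎

### 6.2. The uniqueness statement

**Proposition 6.2.** *Let $n\geq3$, let $\tau\in\widehat G_2$, and put $I=1_{n-2}\times\tau$.*

1. *If $\tau$ is a character, then $d_2(I)=0$, unless $n=3$ and $\tau=\nu_2^{1/2}$.*
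2. *If $\tau$ is infinite-dimensional, then $d_2(I)=1$, and $d_2(I/K)=0$ for every nonzero subrepresentation $K$ of $I$.*

*Proof.* By **P4**, there is an exact sequence of representations of $G_{n-2}$:
$$0\to\nu_{n-3}^{-1/2}\times\tau^{(1)}\to I^{(2)}\to1_{n-2}\otimes\tau^{(2)}\to0.\tag{6.1}$$
If the left-hand term has no trivial quotient, then $d_2(I)=\dim\tau^{(2)}$. This is always so when $n\geq4$. Indeed, that term then has a finite filtration by representations $J_{n-2}(\alpha)$ with $\alpha\in\widehat G_1$, and Lemma 4.1 applies.

In the remaining case, $n=3$ and $\tau^{(1)}$ has a trivial quotient. If $\tau$ is a character, this means that $\tau=\nu_2^{1/2}$, so (1) is proved. In general, $r_{(1,1)}(\tau)$ then maps onto $1\otimes\chi$, where $\chi$ is the central character of $\tau$. So $\tau$ embeds in $1\times\chi$, and $I^{(2)}$ embeds in the finite-dimensional space $(1\times1\times\chi)^{(2)}$. Lemmas 6.1 and 2.2 give $d_2(I)\leq1$.

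Thus $d_2(I)\leq1$ in all cases. Assume now that $\tau$ is infinite-dimensional, and choose a nonzero $\lambda\in\mathrm{Hom}_{U_2}(\tau,\psi_2)$. View $I$ as a space of $\tau$-valued functions on $G_n$, and define
$$L(f)=\lambda(f(1)),\qquad f\in I.$$
The character $\delta_{P_{(n-2,2)}}^{1/2}$ restricts to $\nu_{n-2}$ on $S_{n,2}$, so $L$ belongs to $\mathrm{Hom}_{S_{n,2}}(I,\nu_{n-2}\otimes\psi_2)$.

Let $K$ be a nonzero subrepresentation of $I$. The subspace $\{f(1):f\in K\}$ of $\tau$ is nonzero, because $K$ is stable under right translation. It is also $G_2$-stable, so it is all of $\tau$. Hence $L$ does not vanish on $K$.

In particular $L\neq0$. By (5.1), we get $d_2(I)=1$, and $L$ spans $\mathrm{Hom}_{S_{n,2}}(I,\nu_{n-2}\otimes\psi_2)$. No nonzero element of this space factors through $I/K$, so $d_2(I/K)=0$. ∎

## 7. End of the proof

**Proposition 7.1.** *Let $\pi\in\widehat G_n$ with $n\geq3$. If $d_2(\pi)$ and $d_2(\pi^*)$ are both nonzero, then $\pi\simeq1_{n-2}\times\tau$ for some infinite-dimensional $\tau\in\widehat G_2$.*

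*Proof.* Apply Lemma 5.3 to $\pi^*$ and take contragredients. We get $\pi\simeq I/K$, where $I=1_{n-2}\times\tau$ for some $\tau\in\widehat G_2$ and $K$ is a subrepresentation of $I$. Hence $d_2(I)\geq d_2(\pi)>0$.

Suppose $\tau$ is a character. By Proposition 6.2(1), we have $n=3$ and $\tau=\nu_2^{1/2}$. Then $\pi^*$ embeds in $1\times\nu_2^{-1/2}$, whose second derivative is $\nu^{-1}\neq1$ by (6.1). This contradicts $d_2(\pi^*)\neq0$.

So $\tau$ is infinite-dimensional. Since $d_2(I/K)\neq0$, Proposition 6.2(2) gives $K=0$. ∎

*Proof of Theorem 1.1.* Each $\Sigma_n(\chi)$ is distinguished by Proposition 5.2 and Lemma 5.1, and so is its contragredient by (2.1). By Corollary 4.3, this covers (1), (2) and (4). The representations in (3) are distinguished by Proposition 3.1 if $n=2$, and by Proposition 5.4 if $n\geq3$.

Conversely, let $\pi\in\widehat G_n$ be distinguished. If $n=2$, then either $\pi$ is infinite-dimensional and belongs to (3), or it is a character. In the latter case it is trivial, since $\det(H_2)=F^\times$.

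Let $n\geq3$. If $d_1(\pi)$ or $d_1(\pi^*)$ is nonzero, then $\pi$ belongs to (1), (2) or (4), by Proposition 5.2 and Corollary 4.3. Otherwise, (2.1) and Lemma 5.1 show that $d_2(\pi)$ and $d_2(\pi^*)$ are both nonzero. Then $\pi$ belongs to (3) by Proposition 7.1. ∎

*Proof of Theorem 1.2.* By Proposition 3.1, we may assume that $n\geq3$, and we may assume that $\pi$ is distinguished.

If $d_1(\pi)\neq0$, then $d_1(\pi)=1$ and $\pi$ embeds in some $J_n(\chi)$, by Proposition 5.2. By (4.2), the derivative $\pi^{(2)}$ embeds in $\nu_{n-2}^{-1}\neq1_{n-2}$, so $d_2(\pi)=0$. Lemma 5.1 gives $d(\pi)=1$. If $d_1(\pi^*)\neq0$, the same conclusion follows from (2.1).

Otherwise, as we saw above, $\pi\simeq1_{n-2}\times\tau$ with $\tau$ infinite-dimensional. Then $d(\pi)\leq d_2(\pi)=1$ by Lemma 5.1 and Proposition 6.2. ∎

**Remark 7.2.** The hypothesis $e>1$ cannot be dropped from either theorem. It is shown in [SV, §§3.2, 8.5] that, for $e=1$, the list can be incomplete and $d(\pi)$ can equal $2$.

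## References

[AGS] A. Aizenbud, D. Gourevitch and E. Sayag, *$(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$ is a Gelfand pair for any local field $F$*, Compositio Math. 144 (2008).

[BZ1] I. N. Bernstein and A. V. Zelevinsky, *Representations of the group $\mathrm{GL}(n,F)$, where $F$ is a non-Archimedean local field*, Russian Math. Surveys 31 (1976).

[BZ2] I. N. Bernstein and A. V. Zelevinsky, *Induced representations of reductive $p$-adic groups I*, Ann. Sci. École Norm. Sup. 10 (1977).

[C] K. Y. Chan, *Homological branching law for $(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$: projectivity and indecomposability*, Invent. Math. 225 (2021).

[CS] K. Y. Chan and G. Savin, *A vanishing Ext-branching theorem for $(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$*, Duke Math. J. 170 (2021).

[CH] Q. Chen and J. Huang, *Classification of $\mathrm{GL}_1(D)\times\mathrm{GL}_{n-1}(D)$-distinguished representations*, arXiv:2611.19149.

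[F] Y. Flicker, *A Fourier summation formula for the symmetric space $\mathrm{GL}(n)/\mathrm{GL}(n-1)$*, Compositio Math. 88 (1993).

[GK] I. M. Gelfand and D. A. Kazhdan, *Representations of the group $\mathrm{GL}(n,K)$ where $K$ is a local field*, in Lie groups and their representations, Halsted, 1975.

[MS] A. Mínguez and V. Sécherre, *Représentations lisses modulo $\ell$ de $\mathrm{GL}_m(D)$*, Duke Math. J. 163 (2014).

[P] D. Prasad, *On the decomposition of a representation of $\mathrm{GL}(3)$ restricted to $\mathrm{GL}(2)$ over a $p$-adic field*, Duke Math. J. 69 (1993).

[SV] V. Sécherre and C. G. Venketasubramanian, *Modular representations of $\mathrm{GL}(n)$ distinguished by $\mathrm{GL}(n-1)$ over a $p$-adic field*, arXiv:1507.05418 (July 2015 text).

[Sh] H. Sharma, *On generalized linear periods for inner forms of $\mathrm{GL}_n$*, arXiv:2611.34177.

[V] C. G. Venketasubramanian, *On representations of $\mathrm{GL}(n)$ distinguished by $\mathrm{GL}(n-1)$ over a $p$-adic field*, Israel J. Math. 194 (2013).

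[Vig] M.-F. Vignéras, *Représentations $\ell$-modulaires d'un groupe réductif $p$-adique avec $\ell\neq p$*, Progress in Mathematics 137, Birkhäuser, 1996.

[W] J.-L. Waldspurger, *Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de symétrie*, Compositio Math. 54 (1985).
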